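\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Optimal rates of error decay for causal coarse quantization schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-bit $\Sigma\Delta$ schemes reconstruct bandlimited signals with error $O(2^{-r\lambda})$, where $\lambda$ is the oversampling ratio. For signals of amplitude $1-p$, the published constructions give $r$ of order $p$, while the entropy bound of Krahmer and Ward permits order $p\log(2/p)$. We identify the source of this gap. Among all causal one-bit encoders, linear or not, that tolerate input noise of size $\nu$, the best rate constant is
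\[
r\asymp p\,\min\{\log(2/p),\ 1+\log_+(p/\nu)\},
\]
with absolute implied constants. Thus the existing $\Sigma\Delta$ schemes, which accept all bounded inputs, are optimal in their class up to a constant factor, and a new causal scheme reaches the order of the entropy bound when the noise is small. We also show that no noise-tolerant encoder with fixed look-ahead attains the entropy bound itself, for any alphabet and amplitude. The main lower bound comes from a contour integral that detects a fractional charge among integer ones.
\end{abstract}

\section{Introduction}

An oversampling analog-to-digital converter replaces the samples $x(n/\lambda)$ of a bandlimited signal by symbols $q_n$ from a small alphabet. The signal is recovered by low-pass filtering,
\begin{equation}\label{decode}
\widetilde x(t)=\frac1\lambda\sum_n q_n\,\varphi\Big(t-\frac n\lambda\Big).
\end{equation}
The alphabet and the decoder are fixed, so accuracy depends on how the symbols are chosen. The central question is how quickly the error can decay as $\lambda$ grows.

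\subsection*{Schemes used in practice}
In a $\Sigma\Delta$ modulator the symbols are produced by a feedback loop. Such an encoder is \emph{causal}: $q_n$ is emitted before later samples arrive. It must also be \emph{tolerant}, since its input is never exactly a sampled bandlimited function. The standard stability theorems provide both properties, as they apply to every input sequence bounded by some $\mu<1$.

Daubechies and DeVore \cite{DD} constructed stable one-bit schemes of every order. G\"unt\"urk \cite{G} obtained the exponential decay $O(2^{-r\lambda})$, and Deift, G\"unt\"urk and Krahmer \cite{DGK} raised the rate constant to $r\approx0.102$ for small $\mu$. In both constructions $r$ is of order $1-\mu$ as $\mu\to1$.

\subsection*{Relation to earlier work}
Calderbank and Daubechies \cite{CD} showed that giving all bits equal significance is incompatible with optimal accuracy. Krahmer and Ward \cite{KW} proved that one-bit quantization with the decoder \eqref{decode} requires
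\begin{equation}\label{KW}
r\le h\Big(\frac{1+\mu}2\Big),
\end{equation}
where $h$ is the binary entropy. The right side has order $(1-\mu)\log\frac{2}{1-\mu}$, so it exceeds the constructions by an unbounded factor. They suggested that the gap might reflect a difference between arbitrary bit sequences and those that a constructive procedure can find.

We prove that there is such a difference for causal, tolerant procedures, and we determine its size up to an absolute constant. The lower bounds on the error make no assumption about the form, order or memory of the encoder. The matching construction is an explicit feedback scheme. We do not decide whether arbitrary bit sequences attain the exact constant in \eqref{KW} on noise-free signals.

A loss of rate in exchange for robustness is known for $\beta$-encoders \cite{DDGV}, which quantize one number at a time. Our volume arguments combine the counting idea of \cite{KW} with the kind of volume estimate used in data-rate theorems of control theory \cite{NE}. Test functions oscillating on the scale $\sqrt n$ are familiar from \cite{BEK,G}, and encoding a bandlimited signal in the positions of pulses goes back at least to Logan \cite{L}. Recent work on stability beyond the classical criterion \cite{JKL} and on causal quantization with a per-sample error bound \cite{CH} addresses different questions.

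\subsection*{Organization of the paper}
Section 2 defines the model and Section 3 states the results. Section 4 collects the tools. The two halves of the main theorem are proved in Sections 5 and 6, and the bounds for general alphabets in Section 7.

\section{Notation and setup}

We write $\widehat f(\omega)=\int f(t)e^{-2\pi i\omega t}\,dt$ and $\log_+u=\max\{0,\log u\}$. The letters $c,C$ denote positive absolute constants unless a dependence is indicated. Let $\mathcal B(\mu)$ be the set of real functions bounded by $\mu$ with spectrum in $[-\frac12,\frac12]$. The $K$-bit alphabet $\mathcal A_K$ consists of $2^K$ equally spaced points with extremes $\pm1$. Its spacing is $2\delta$, where $\delta=1/(2^K-1)$.

Fix a real Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-\frac12,\frac12]$ and $\widehat\varphi=0$ outside $[-1,1]$. The second condition is needed only for the constructions. For a bounded sequence $g$ put
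\[
T_\lambda g(t)=\frac1\lambda\sum_{n\ge0}g_n\,\varphi\Big(t-\frac n\lambda\Big).
\]
For $0<\nu\le\mu<1$, the \emph{inputs of amplitude $\mu$ and noise level $\nu$} are the sequences
\[
y_n=x(n/\lambda)+\eta_n\quad(n\ge0),\qquad x\in\mathcal B(\mu-\nu),\quad |\eta_n|\le\nu .
\]
This class increases with $\nu$. For $\nu=\mu$ it contains every sequence bounded by $\mu$.

An \emph{encoder with look-ahead $d$} is any map from these inputs to sequences in $\mathcal A_K$ such that $q_n$ depends only on $y_0,\dots,y_{n+d}$. It is \emph{causal} if $d=0$. It has \emph{accuracy $E$} if there is a calibration time $T_0$ such that
\[
|T_\lambda(y-q)(t)|\le E\qquad\text{for all inputs $y$ and all }t\ge T_0 .
\]
This is the quantity bounded in \cite{DD,G,DGK}. When $\eta=0$ it is the usual reconstruction error, up to a transient. Noise is essential to the definition of causality here, because exact samples of a bandlimited signal can be predicted from a long enough past.

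Let $r_K(\mu,\nu,d)$ be the supremum of those $r$ for which such an encoder with accuracy $2^{-r\lambda}$ exists for arbitrarily large $\lambda$. Our constructions work for all large $\lambda$. The constant called $\alpha$ in \cite{KW} is $r/K$. Throughout, $p=1-\mu$.

\section{Summary of results}

The main theorem concerns one-bit quantization.

\begin{theorem}\label{main}
For all $0<\nu\le\mu<1$ and $d\ge0$,
\begin{align}
r_1(\mu,\nu,d)&\le Cp\,\min\Big\{\log\frac2p,\ 1+pd+\log_+\frac p\nu\Big\},\label{upper}\\
r_1(\mu,\nu,d)&\ge cp\,\min\Big\{\log\frac2p,\ 1+\log_+(pd)+\log_+\frac p\nu\Big\}.\label{lower}
\end{align}
In particular, for causal encoders, and more generally whenever $d\le1/p$,
\[
r_1(\mu,\nu,d)\asymp p\,\min\Big\{\log\frac2p,\ 1+\log_+\frac p\nu\Big\}.
\]
\end{theorem}

If $\nu\ge p$ and $d\le1/p$, the optimal rate is of order $p$. No choice of loop filter or nonlinear quantization rule then improves on \cite{G,DGK} by more than a constant factor. On the other hand, for fixed $\varepsilon>0$, the order of the entropy bound is reached as soon as $\nu\le p^{1+\varepsilon}$ or $d\ge p^{-1-\varepsilon}$. The gap therefore comes from the combination of short look-ahead and noise tolerance. It does not come from the decoder. The precise dependence on $d$ between $1/p$ and $p^{-1-\varepsilon}$ remains open.

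The next theorem shows that some loss occurs at every amplitude and every noise level. Put
\[
H_K(\mu)=\min_{\vartheta\ge0}\ \log_2\sum_{q\in\mathcal A_K}e^{\vartheta(q-\mu)} .
\]
The sum is at most $2^Ke^{-\vartheta\mu}\cosh\vartheta$. Hence $H_K(\mu)\le K-1+h(\frac{1+\mu}2)$, which is the bound of \cite{KW}, and equality holds for $K=1$.

\begin{theorem}\label{strict}
For all $K,\mu,d$ there is $c(K,\mu,d)>0$ such that
\[
r_K(\mu,\nu,d)\le H_K(\mu)-c(K,\mu,d)\,\nu\qquad(0<\nu\le\mu).
\]
\end{theorem}

For the class that contains the schemes of \cite{DD,G,DGK} we obtain an explicit bound.

\begin{theorem}\label{explicit}
Causal encoders that accept every sequence bounded by $\mu$ satisfy
\[
r_K(\mu,\mu,0)\le\log_2\Big(1+\frac{1-\mu}{\min\{\mu,\delta\}}\Big).
\]
\end{theorem}

For one bit this reads $r\le\log_2(1/\mu)$. At $\mu=0.9$ it gives $0.153$ for $K=1$ and $0.379$ for $K=2$, where \cite{KW} gives about $0.286$ and $1.286$.

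\subsection*{Intuition behind Theorem \ref{main}}
For the constant input $1-p$, the output is a sparse train of pulses $q_n=-1$, about $1/p$ samples apart. Let the noise remove a fraction of a pulse from the input. The encoder must compensate with whole pulses, and it cannot revise those already emitted. High accuracy would force a small number of integer charges near the disturbance to imitate a fractional one. A contour integral shows that they cannot.

Conversely, the position of each pulse carries about $\log(1/p)$ bits. Small displacements act almost linearly, so they can serve as a multi-bit quantizer inside a one-bit stream. This works if the unforeseen part of the input is small.

\section{Background}

\subsection{Testing the error}

\begin{lemma}\label{dual}
Let $|g_n|\le2$. If $Q\in L^1(\R)$ has spectrum in $[-\frac12,\frac12]$, then
\begin{equation}\label{pair}
\frac1\lambda\sum_{n\ge0}g_nQ(n/\lambda)=\int T_\lambda g(t)\,Q(t)\,dt .
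\end{equation}
If $|T_\lambda g|\le E$ on $[T_0,\infty)$, then for every interval $I$ of nonnegative integers
\begin{equation}\label{mean}
\Big|\sum_{n\in I}g_n\Big|\le E|I|+O(1),
\end{equation}
where the last term does not depend on $I$ or $g$.
\end{lemma}

\begin{proof}
The identity follows from $\int\varphi(t-u)Q(t)\,dt=Q(u)$. For \eqref{mean}, integrate $T_\lambda g$ over $\lambda^{-1}I$ and use $\int\varphi=1$.
\end{proof}

Our test functions are powers of the Fourier transform of a Kaiser window. For $b>0$ and an integer $m\ge4$ define the entire function
\[
U(z)=\Big(\frac{\sin w}{w}\Big)^m,\qquad w^2=b^2z\Big(1+\frac z\Lambda\Big),\qquad \Lambda=\Big(\frac{2mb\lambda}{\pi}\Big)^2 .
\]

\begin{lemma}\label{test}
For fixed $b,m$ and all large $\lambda$ the following hold.
\begin{enumerate}
\item[(i)] $|U(t)|\le\min\{1,(b^2t)^{-m/2}\}$ for $t\ge0$, and $|U(t)|\le e^{mb\sqrt{|t|}}$ for $t\le0$.
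\item[(ii)] $|U(z)|\ge e^{-m/4}$ for $|z|\le1/(2b^2)$.
\item[(iii)] If $P$ is a polynomial of degree at most $m/2-2$, then $t\mapsto(PU)(\lambda t)$ has spectrum in $[-\frac14,\frac14]$ and $L^1$ norm $O(\lambda^me^{m^2b^2\lambda/\pi})$. The implied constant depends only on $b,m$ and a bound for the coefficients of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[-\Lambda,0]$ the number $w$ is imaginary, with $|w|\le b\min\{\sqrt{|t|},\sqrt\Lambda/2\}$. Elsewhere on $\R$ it is real. This gives (i). In (ii) we have $|w|\le1$, so $|\sin w/w|\ge2-\sinh1>e^{-1/4}$.

The exponential type of $U$ is $mb/\sqrt\Lambda=\pi/(2\lambda)$, which gives the spectrum in (iii). For the norm, use $|U|\le e^{mb\sqrt\Lambda/2}$ on $[-2\Lambda,\Lambda]$ and $|U(t)|\le(b^2|t|)^{-m/2}$ elsewhere.
\end{proof}

\subsection{Feedback filters}

We use one result on classical modulators.

\begin{proposition}[\cite{G}; see also \cite{DGK}]\label{classical}
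Let $\sigma$ be a positive integer with $\cosh(\pi/\sqrt\sigma)\le2-\mu$. The greedy one-bit schemes with feedback taps at $1+\sigma j^2$, $0\le j<m$, are causal and stable for all inputs bounded by $\mu$. With $m$ chosen according to $\lambda$, they have accuracy $O(2^{-c\lambda/\sigma})$. Hence $r_1(\mu,\mu,0)\ge cp$.
\end{proposition}

The construction in Section 6 needs filters of higher gain. For $\beta\ge1$ and small $a>0$ put
\[
m=\lfloor\beta/a\rfloor,\qquad F(Z)=(1-Z)^4\Big(\frac{1-Z}{1-(1-a)Z}\Big)^m,
\]
\[
\mathcal D=\{|Z-1|\le\tfrac12\},\qquad \mathcal D_a=\{|Z-1|\le a/8\}.
\]
Then $|F|\le7^{-m}$ on $\mathcal D_a$. We write $\|\cdot\|_1$ for the $\ell^1$ norm of the coefficients of a Laurent series.

\begin{lemma}\label{filter}
There is $\Gamma=e^{C\beta}$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $a\le\frac12$. Let $G$ be holomorphic near $\mathcal D$ and real on the real axis, and put $\|G\|=\max_{\mathcal D}|G|$. There is a real power series $A_G=\sum_{j\ge1}A_{G,j}Z^j$, convergent for $|Z|<1/(1-a)$, with
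\[
|A_{G,j}|\le\Gamma\|G\|\,j^{-2},\qquad |G-A_G|\le\Gamma\|G\|\,7^{-m}\quad\text{on }\mathcal D_a .
\]
\item[(b)] Let $0<\varepsilon<\frac12$. There is an integer $D\le(e^\beta/\varepsilon)^C$ such that, for all sufficiently small $a$, some real Laurent polynomial $\Xi=\sum_{|j|\le D}\Xi_jZ^j$ satisfies
\[
\|\Xi\|_1\le(e^\beta/\varepsilon)^C,\qquad\|1-Z-F\Xi\|_1\le\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the unit circle, $|1-(1-a)Z|^2=(1-a)|1-Z|^2+a^2$. Moreover,
\[
\frac{F'}{F}=-\frac4{1-Z}-\frac{ma}{(1-Z)(1-(1-a)Z)} .
\]
It follows that, on the circle,
\begin{equation}\label{Fbounds}
|F|\le e^\beta|1-Z|^4,\qquad |F^{(j)}/F|\le C\beta^j|1-Z|^{-2j}\quad(j=1,2).
\end{equation}
Thus $F$ has $C^2$ norm at most $e^{C\beta}$ there.

(a) Let $\mathcal P$ be the principal part of $G/(ZF)$ at $1$, and put $A_G=ZF\mathcal P$. This rational function vanishes at $0$, and its only finite pole is $1/(1-a)$. For $\varrho\in\{\frac18,\frac12\}$ and $|Z-1|\ne\varrho$, Cauchy's formula gives
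\[
A_G(Z)=G(Z)\mathbf 1_{|Z-1|<\varrho}+\frac{ZF(Z)}{2\pi i}\oint_{|\zeta-1|=\varrho}\frac{G(\zeta)\,d\zeta}{\zeta F(\zeta)(Z-\zeta)} .
\]
On either contour, $|1/F|\le8^4(1+12a)^m\le e^{C\beta}$. Taking $\varrho=\frac12$ gives the estimate on $\mathcal D_a$.

On the unit circle, take $\varrho=\frac12$ where $|Z-1|\le\frac14$ and $\varrho=\frac18$ elsewhere. This bounds the $C^2$ norm of $A_G$ by $e^{C\beta}\|G\|$, and the coefficient bound follows.

(b) Fix a smooth even cutoff $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\chi_0(e^{i\omega})=\chi(\omega/\omega_0)$, where $\omega_0=c\varepsilon$ is chosen so that $\|(1-Z)\chi_0\|_1\le\varepsilon/2$. Let $\Xi^\circ=(1-Z)(1-\chi_0)/F$.

For $|\omega|\ge\omega_0$ and small $a$,
\[
|1/F|\le|1-Z|^{-4}\exp\big(ma^2/|1-Z|^2\big)\le C\omega_0^{-4}.
\]
By \eqref{Fbounds}, $\Xi^\circ$ has $C^2$ norm at most $(e^\beta/\varepsilon)^C$. Truncating its Fourier series at degree $D$ changes it by at most $(e^\beta/\varepsilon)^C/D$ in $\|\cdot\|_1$. Since $\|F\|_1\le e^{C\beta}$, a suitable $D$ gives the claim.
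\end{proof}

\section{Proof of Theorem \ref{main}: the lower bound on the error}

The first term in the minimum in \eqref{upper} follows from Theorem \ref{strict}, which is proved independently in Section 7. Here we prove the second. Put
\[
\ell=\lceil1/p\rceil,\qquad\theta=\min\{\tfrac12,\nu\ell\},\qquad A=3072e^2,\qquad B=12e^2A,
\]
\[
R=B(d+\ell)+p^{-1}\log(1/\theta),\qquad k=\lceil C_1pR\rceil,
\]
where the absolute constant $C_1$ is chosen below. We show that accuracy $E=2^{-r\lambda}$ is impossible for large $\lambda$ if
\begin{equation}\label{toofast}
r\log2>\frac{16k^2}{\pi R}.
\end{equation}
Since $k^2/R\le Cp^2R\le Cp(1+pd+\log_+(p/\nu))$, this suffices. Suppose that an encoder has this accuracy.

\subsection{Two inputs}
First take the constant input $y_n=\mu$. Write its output as $q_n=1-2a_n$ with $a_n\in\{0,1\}$, so that $y_n-q_n=2a_n-p$. By \eqref{mean}, $\sum_{n<N}a_n-pN\to-\infty$ once $E<p/2$. Consequently there are arbitrarily large $n_0$ with
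\begin{equation}\label{sparse}
\sum_{n_0\le n<n_0+t}a_n\le pt\qquad\text{for all integers }t\ge1 .
\end{equation}

The second input is $y'_n=\mu-2w_n$, where $w_n=\theta/\ell$ for $n_0+d\le n<n_0+d+\ell$ and $w_n=0$ otherwise. It is admissible because $w_n\le\nu$. Write its output as $1-2a'_n$. The look-ahead restriction gives $a'_n=a_n$ for $n<n_0$. Therefore
\[
g=a'-a-w
\]
is supported on $n\ge n_0$.

This sequence is half the difference of the two error sequences, so $|T_\lambda g|\le E$ on $[T_0,\infty)$. For $n_0$ large, the decay of $\varphi$ gives the same bound on $(-\infty,T_0)$. We now translate indices so that $n_0=0$. By \eqref{pair} and Lemma \ref{test}(iii),
\begin{equation}\label{annih}
\sum_{n\ge0}g_n\,P(n)U(n)\longrightarrow0\qquad(\lambda\to\infty)
\end{equation}
whenever $m^2b^2/\pi<r\log2$, $\deg P\le m/2-2$, and the coefficients of $P$ stay bounded.

\subsection{Both outputs have few pulses}
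Let $t=2^jR\le2R^2$ with $j\ge0$. Apply \eqref{annih} with $P=1$, $m=4$ and $b^2=1/(2t)$, which \eqref{toofast} permits. Here $U\ge0$ on $\R$ and $U\ge e^{-1}$ on $[0,t]$. Also $U(n)\le\min\{1,(2t/n)^2\}$ for $n\ge0$. Using \eqref{sparse} and $pt\ge1$, we get for large $\lambda$
\[
\sum_{0\le n\le t}a'_n\le e\Big(\sum_{n\ge0}a_nU(n)+\theta+1\Big)\le Cpt .
\]
Sum over these finitely many dyadic scales, and use $a_n,a_n'\le1$ for $n>R^2$. This gives an absolute $C_0$ with
\begin{equation}\label{weighted}
\sum_{n\ge0}(a_n+a'_n)\min\{1,(R/n)^2\}\le C_0pR .
\end{equation}

Let $n_1,\dots,n_J$ be the points of $[0,AR]$ at which $a\ne a'$. Then $J\le C_0A^2pR$. Since $pR\ge1+\log(1/\theta)$, we may fix $C_1$ so large that
\begin{equation}\label{kchoice}
k\ge\max\{J,2\},\qquad 2^{1-k}(\theta+C_0pR)\le\theta/2 .
\end{equation}

\subsection{A test function that counts charge}
Now take $U$ with $m=8k$ and $b^2=1/(4R)$, so that $m^2b^2/\pi=16k^2/(\pi R)$. Put
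\[
\Pi_0(z)=z^k\prod_{j=1}^J(z-n_j),\qquad\Pi=\Pi_0U .
\]
For any real $u$, the mean of $\log|\rho-u|$ over $\rho\in[R,2R]$ is at least $\log(R/(2e))$. Hence there is a non-integer $\rho\in[R,2R]$ with $\prod_j|\rho-n_j|\ge(R/6)^J$. Together with Lemma \ref{test}(ii), this yields
\begin{equation}\label{circle}
|\Pi(z)|\ge e^{-2k}6^{-J}R^{k+J}\qquad(|z|=\rho).
\end{equation}

As in Hermite's interpolation formula, define
\[
P(t)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{\Pi_0(t)-\Pi_0(z)}{(t-z)\,\Pi(z)}\,dz,\qquad Q=PU .
\]
The polynomial $P$ has degree less than $2k$, and its coefficients are bounded independently of $\lambda$. So \eqref{annih} applies to $Q$. Since $U$ has no zeros in $|z|\le\rho$, Cauchy's formula gives, for $t\ge0$ with $t\ne\rho$,
\begin{equation}\label{Qform}
Q(t)=\mathbf 1_{t<\rho}+\frac{\Pi(t)}{2\pi i}\oint_{|z|=\rho}\frac{dz}{(t-z)\,\Pi(z)} .
\end{equation}
For $t\le R/2$ or $t\ge4R$, the second term has modulus at most $2|\Pi(t)|/\min_{|z|=\rho}|\Pi(z)|$. We draw three conclusions from \eqref{circle} and \eqref{Qform}.
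\begin{enumerate}
\item Each $Q(n_j)$ is exactly $0$ or $1$, because $\Pi(n_j)=0$.
\item On $[0,R/B]$, which contains the support of $w$, we have $|\Pi|\le(R/B)^k(AR)^J$. Thus
\[
|Q-1|\le2(6Ae^2/B)^k=2^{1-k}.
\]
\item For $t\ge AR$ we have $|\Pi(t)|\le t^{k+J}(4R/t)^{4k}$. Thus
\[
|Q(t)|\le2(1536e^2)^k(R/t)^{2k}\le2^{1-k}(R/t)^2 .
\]
\end{enumerate}

\subsection{The contradiction}
Split $\sum g_nQ(n)$ into the contributions of the points $n_j$, of $w$, and of the pulses beyond $AR$. The three conclusions and \eqref{weighted} show that
\[
\sum_{n\ge0}g_nQ(n)=\text{(an integer)}-\theta+\mathcal E,\qquad|\mathcal E|\le2^{1-k}(\theta+C_0pR)\le\theta/2 .
\]
As $0<\theta\le\frac12$, the sum has modulus at least $\theta/2$. This contradicts \eqref{annih} and proves \eqref{upper}. \qed

\section{Proof of Theorem \ref{main}: the construction}

Proposition \ref{classical} gives \eqref{lower} when the minimum there is bounded by an absolute constant. The remaining case follows from the next proposition, with $\beta$ a small multiple of that minimum.

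\begin{proposition}\label{construct}
Let $1\le\beta\le c\log(1/p)$. If $d\ge e^{C\beta}/p$ or $\nu\le pe^{-C\beta}$, then $r_1(\mu,\nu,d)\ge c\beta p$.
\end{proposition}

We first treat arbitrary inputs bounded by $\mu$, using look-ahead. With $\Gamma$ from Lemma \ref{filter}, put
\[
M=\lceil16/p\rceil,\qquad\rho=\frac1{40\Gamma},\qquad L=\lfloor\rho M\rfloor,\qquad a=\frac{32\pi M}\lambda .
\]
The restriction on $\beta$ ensures that $\rho L\ge1$. Block $k\ge0$ consists of the indices in $[kM,(k+1)M)$.

\subsection{Bookkeeping}
Fix $t$ and let $f(u)=\lambda^{-1}\varphi(t-u/\lambda)$. If the running error $s(u)=\sum_{n\le u}(y_n-q_n)$ is bounded, then
\[
T_\lambda(y-q)(t)=-\int_0^\infty s(u)f'(u)\,du .
\]
We record such integrals by symbols. For $G$ holomorphic near $\mathcal D_a$ define
\[
\langle Z^kG\rangle=-\frac{2\pi i}{\lambda^2}\int\xi\,\widehat\varphi(\xi)\,e^{2\pi i\xi(t-kM/\lambda)}\,G(e^{-2\pi i\xi M/\lambda})\,d\xi .
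\]
With principal powers, $\langle Z^kZ^{u/M}\rangle=f'(kM+u)$. The argument of $G$ stays within $a/16$ of $1$. Cauchy's estimates and two integrations by parts therefore give
\[
|\langle Z^kG\rangle|\le C_\varphi\,\lambda^{-2}\,(1+|t-kM/\lambda|)^{-2}\max_{\mathcal D_a}|G| .
\]

Call a series $\sum_kZ^kG_k$ \emph{negligible} if $\max_{\mathcal D_a}|G_k|=O(7^{-m})$ uniformly in $k$ and in the input. The implied constant may depend on $p$ and $\beta$. Such a series contributes $O(7^{-m})$ to the error at every $t$. A fixed finite number of bounded terms can also be discarded, by enlarging $T_0$. We write $\equiv$ for equality up to terms of these two kinds.

Since $m=\lfloor\beta\lambda/(32\pi M)\rfloor$, it suffices to arrange that the symbol of $s$,
\[
\sum_{k\ge0}Z^k\int_0^Ms(kM+u)\,Z^{u/M}\,du,
\]
is $\equiv0$.

\subsection{A preliminary bit stream}
We define bits $q^0$ with running error $s^0$. Put
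\[
G^0_k(Z)=\int_0^Ms^0(kM+u)\,Z^{u/M}\,du-2L,\qquad S_k=\sum_{j<k}G_j^0(1).
\]
In block $k$ let the aim be $\ell_k=-20$ if $S_k\ge0$, and $\ell_k=20$ otherwise. Force $q^0_{kM}=-1$ and $q^0_{kM+2L}=1$. At the other indices of the block, set
\[
q^0_n=\sign\big(s^0(n-1)+y_n-\ell_k\big).
\]

Let $z_n=s^0(n)-\ell_k$. An unforced step gives $z_n\le\max\{1,z_{n-1}-p\}$, and a forced step gives $z_n\le z_{n-1}+2$. Since $(M-2)p\ge14$, a whole block gives $z_{\rm end}\le\max\{5,z_{\rm start}-10\}$. The same inequalities hold for $-z$. Hence $|s^0|\le25$ at the ends of blocks, and $|s^0|\le29$ everywhere.

After four blocks with the same aim, $|z|\le9$ for as long as that aim is kept. In these blocks $G^0_k(1)$ has the sign of the aim, so $S_k$ moves toward zero. As $|G_k^0(1)|\le30M$, we obtain $|S_k|\le150M$.

Summation by parts now gives
\[
\sum_kZ^kG^0_k=(1-Z)\sum_kZ^kG_k^*,\qquad G_k^*=S_{k+1}+\frac{G^0_k(Z)-G_k^0(1)}{1-Z},
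\]
and $\|G_k^*\|\le CM$. By Lemma \ref{filter}(a),
\[
\sum_kZ^kG_k^*\equiv\sum_kZ^kA_{G_k^*}=\sum_k\widetilde b_kZ^k,\qquad|\widetilde b_k|\le C\Gamma M,
\]
where $\widetilde b_k$ depends only on the blocks before $k$.

Apply Lemma \ref{filter}(b) with $\varepsilon=c\Gamma^{-2}$, and let $b$ be the convolution of $\widetilde b$ with the coefficients of $1-Z-F\Xi$. The series $F\Xi\sum_k\widetilde b_kZ^k$ is negligible, and $b_k=0$ for $k<-D$. Therefore
\begin{equation}\label{nodal}
\sum_kZ^kG_k^0\equiv\sum_{k\ge0}b_kZ^k,\qquad|b_k|\le L,
\end{equation}
if $c$ is small enough. The number $b_k$ depends only on the blocks before $k+D$, and $D\le e^{C\beta}$.

\subsection{Moving the bits}
Let $W_k=[kM,kM+2L)\cap\Z$. We claim that for each $t_k\in\{0,\dots,2L\}$ there is a set $\Omega_k\subset W_k$ of size $t_k$ with the following property: the bits at $kM,\dots,kM+2L$ can be rearranged so that $\sum_{j\le n}q_j$ rises by $2$ for $n\in\Omega_k$ and is unchanged for all other $n$.

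Swapping the two forced bits realizes $\Omega_k=W_k$. Given any realized nonempty set, take a maximal run $[u,v)$ in it. The current bit at $u$ is $+1$ and the current bit at $v$ is $-1$. So some $n\in[u,v)$ has the bits $(+1,-1)$ at $(n,n+1)$. Swapping these removes exactly $n$ from the set. The claim follows by descending induction.

This rearrangement lowers the running error by $2$ on $[n,n+1)$ for each $n\in\Omega_k$. It therefore adds $Z^k(-2t_k+N_k)$ to the symbol, where
\[
N_k(Z)=2\sum_{n\in\Omega_k}\int_{n-kM}^{n-kM+1}(1-Z^{u/M})\,du,\qquad\|N_k\|\le\frac{16L^2}M\le16\rho L .
\]

We choose the $t_k$ by feedback. Suppose that $G_0,\dots,G_{k-1}$ have been defined and satisfy $\|G_j\|\le20\rho L$. Put
\[
\chi_k=\sum_{j=1}^kA_{G_{k-j},\,j},\qquad\text{so that}\qquad|\chi_k|\le40\Gamma\rho L=L .
\]
Since $|b_k+\chi_k|\le2L$, we can choose $t_k\in\{0,\dots,2L\}$ with $2(t_k-L)$ within $1$ of $b_k+\chi_k$. Define
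\begin{equation}\label{Gk}
G_k=b_k+\chi_k-2(t_k-L)+N_k .
\end{equation}
Then $\|G_k\|\le17\rho L$, so the induction continues. By \eqref{nodal} and Lemma \ref{filter}(a), the symbol of the final running error is
\[
\sum_kZ^k\big(G_k^0-2(t_k-L)+N_k\big)\equiv\sum_kZ^k(G_k-\chi_k)=\sum_kZ^k(G_k-A_{G_k})\equiv0 .
\]
The look-ahead is at most $(D+1)M\le e^{C\beta}/p$. This proves the first case of Proposition \ref{construct}.

\subsection{Removing the look-ahead when the noise is small}
Use the scheme above with $p/2$ in place of $p$, and let $d'=(D+1)M$ be its look-ahead. Set $y_n=0$ for $n<0$. Let $\bar y_n$ be the mean of $y_{n-W+1},\dots,y_n$, where $W=\lceil4d'/p\rceil$. Feed the scheme the sequence
\[
\widetilde y_n=y_{n-d'}+d'(\bar y_{n-d'}-\bar y_{n-d'-1}).
\]
It satisfies $|\widetilde y_n|\le\mu+p/2$, and $\widetilde y_{n+d'}$ is known at time $n$. So the resulting encoder is causal.

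It remains to correct for $y-\widetilde y$, whose running sum is
\[
\widetilde s(n)=\sum_{n-d'<j\le n}y_j-d'\,\bar y_{n-d'} .
\]
By Bernstein's inequality, $|\widetilde s(n)|\le d'\big(2\nu+\pi(W+d')/\lambda\big)$ for $n\ge W+d'$. Suppose that $\nu\le pe^{-C\beta}$ with $C$ large, and that $\lambda$ is large. Then the symbol
\[
\int_0^M\widetilde s(kM+u)\,Z^{u/M}\,du
\]
has norm at most $\rho L$, except in a fixed finite number of initial blocks, which we discard.

Add this symbol to $G_k$ in \eqref{Gk}. It is known at the end of block $k$, and $G_k$ is first used at the start of block $k+1$. The bound $\|G_k\|\le20\rho L$ still holds, so the same computation shows that the total symbol is $\equiv0$. This proves Proposition \ref{construct} and hence \eqref{lower}. \qed

\section{Proofs of Theorems \ref{strict} and \ref{explicit}}

\subsection{Finitely many coordinates}
Suppose that an encoder has accuracy $E=2^{-r\lambda}$, where $r>0$ and $\lambda$ is large. Fix small $\varepsilon,\kappa>0$, and put $\tau=1/(1-\varepsilon)$.

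Take a real Meyer scaling function $\psi$ (see \cite{D}), with $\widehat\psi$ smooth, supported in $[-\frac12,\frac12]$, and equal to $\sqrt\tau$ on $[-\frac12+\varepsilon,\frac12-\varepsilon]$. It can be chosen so that the translates $\psi_i=\psi(\cdot-i\tau)$ are orthonormal. Every $Q\in L^1$ with spectrum in $[-\frac14,\frac14]$ then equals $\sum_i\langle Q,\psi_i\rangle\psi_i$, and $\sum_i|\langle Q,\psi_i\rangle|\le C_\psi\|Q\|_{L^1}$.

Let $I=[n_0,n_0+N)$ with $n_0\ge\lambda T_0$. Let $J$ be the set of $i$ for which $i\tau$ lies in $\lambda^{-1}I$ at distance at least $T_1$ from its ends. Here $T_1$ is large but independent of $N$, so $|J|=(1-\varepsilon)N/\lambda+O(1)$ as $N\to\infty$. Define
\[
v_n=\big(\lambda^{-1}\psi_i(n/\lambda)\big)_{i\in J}\in\R^J,\qquad x_a=\kappa'\sum_{i\in J}a_i\psi_i\quad(a\in[-1,1]^J),
\]
where $\kappa'$ depends only on $\kappa$ and $\psi$ and makes $\|x_a\|_\infty\le\kappa$. Since the $\psi_i$ are bandlimited and orthonormal, $\sum_{n\in\Z}x_a(n/\lambda)v_n=\kappa'a$.

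Consider an admissible input $y_n=\mu_0+x_a(n/\lambda)+\eta_n$, with $\eta$ supported in $I$. Apply \eqref{pair} to each $\psi_i$, $i\in J$. For large $T_1$, the indices outside $I$ and the times before $T_0$ contribute at most $E$. Hence
\begin{equation}\label{box}
\kappa'a+\sum_{n\in I}(\mu_0+\eta_n-q_n)v_n\ \in\ \mathcal Q:=[-C_\psi E,\,C_\psi E]^J .
\end{equation}
We view the left side as the end of a path starting at $\kappa'a$. We then bound the volume of the starting points that can be steered into $\mathcal Q$.

\subsection{Proof of Theorem \ref{explicit}}
Take $\mu_0=0$ and $|\eta_n|\le\mu':=\mu-\kappa$. Put $\rho=\min\{\mu',\delta\}$ and $V=1-\mu'+\rho$.

Fix $a$ and the noise before time $n$, and consider the increments $\eta_n-q_n$ that occur as $\eta_n$ varies. Modulo $2\delta$ they cover an arc of length $2\rho$, so their closed convex hull has length at least $2\rho$. The choices $\eta_n=\pm\mu'$ show that this hull meets both $[\mu'-1,\infty)$ and $(-\infty,1-\mu']$. It therefore contains an interval $[w-\rho,w+\rho]$ with $|w|\le V$.

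Define compact convex sets backward from $\mathcal C_{n_0+N}=\mathcal Q$ by
\[
\mathcal M_n=\{\xi:\xi+[-\rho,\rho]v_n\subset\mathcal C_{n+1}\},\qquad\mathcal C_n=\mathcal M_n+[-V,V]v_n .
\]
By \eqref{box} and backward induction, every point reached before step $n$ lies in $\mathcal C_n$. In particular $\mathcal C_{n_0}\supset[-\kappa',\kappa']^J$.

A fiber of $\mathcal M_n$ of length $l$ in the direction $v_n$, measured in units of $v_n$, gives a fiber of length $l+2V$ in $\mathcal C_n$. It also gives a segment of length $l+2\rho$ in $\mathcal C_{n+1}$. Hence $\operatorname{vol}\mathcal C_n\le(V/\rho)\operatorname{vol}\mathcal C_{n+1}$, and
\[
(2\kappa')^{|J|}\le(V/\rho)^N(2C_\psi E)^{|J|}.
\]
Let $N\to\infty$, then $\lambda\to\infty$, and finally $\varepsilon,\kappa\to0$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{strict}}
By monotonicity we may assume $\nu\le\mu/2$, and we may assume $r>H_K(\mu)/2$. Let $\vartheta\ge0$ attain the minimum defining $H_K(\mu)$. Take $\mu_0=\mu-\kappa$ and $\eta_n\in\{0,-\nu\}$. These inputs are admissible for small $\kappa$.

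We add a coordinate $s$ for the running error, and put $\bar v_n=(v_n,1)$. Start the path anywhere in $[-\kappa',\kappa']^J\times[0,1]$. By \eqref{mean} and \eqref{box}, for large $\lambda$ and $N$ it ends in
\[
\mathcal W_{n_0+N}:=\mathcal Q\times[-2\kappa N,2\kappa N].
\]
At step $n$, first $\eta_{n+d}\bar v_{n+d}$ is added and then $(\mu_0-q_n)\bar v_n$. We allow $\eta_{n+d}\ne0$ only for \emph{interior} $n$, meaning those at distance at least $N_1$ from the ends of $I$. The number $N_1$ is large but independent of $N$. Define compact sets backward by
\[
\mathcal W_n'=\bigcup_{q\in\mathcal A_K}\big(\mathcal W_{n+1}-(\mu_0-q)\bar v_n\big),\qquad\mathcal W_n=\mathcal W'_n\cap(\mathcal W'_n+\nu\bar v_{n+d})
\]
for interior $n$, and $\mathcal W_n=\mathcal W_n'$ otherwise. Every point reached before step $n$ lies in $\mathcal W_n$. For the measure $\mathfrak m=e^{\vartheta s}\,d\xi\,ds$ we have
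\begin{equation}\label{union}
\mathfrak m(\mathcal W_n')\le e^{\vartheta\kappa}\,2^{H_K(\mu)}\,\mathfrak m(\mathcal W_{n+1}).
\end{equation}

We next show that the intersection removes a definite proportion of the measure. Suppose that $n$ is interior and that two points of $\mathcal W_n'$ differ by $t\bar v_{n+d}$. Both can be steered to the final set with no further noise. Hence
\begin{equation}\label{diff}
tv_{n+d}+\sum_{k\in I,\ k\ge n}g_kv_k\in2\mathcal Q\qquad\text{for some }|g_k|\le2 .
\end{equation}

Take $U$ with $m=4$ and $16b^2/\pi=\frac14H_K(\mu)\log2$. Put $Q(u)=U(\lambda u-n-d)$ and $c_i=\langle Q,\psi_i\rangle$. Then
\[
\lambda\sum_{i\in J}c_iv_{k,i}=U(k-n-d)+\epsilon_k,\qquad\sum_k|\epsilon_k|\le C_\psi\lambda\sum_{i\notin J}|c_i|\le\tfrac12
\]
if $N_1$ is large enough. Also $\lambda E\sum_i|c_i|\to0$ as $\lambda\to\infty$, by Lemma \ref{test}(iii). Pair \eqref{diff} with $(\lambda c_i)_{i\in J}$, and use $U(0)=1$ and Lemma \ref{test}(i). For large $\lambda$ this gives
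\[
|t|\le4\sum_{j\ge-d}|U(j)|+3\le\Delta,
\]
where $\Delta\ge1$ depends only on $K,\mu,d$.

Each point of $\mathcal W_n'$ is therefore obtained from a point of $\mathcal W'_n\setminus\mathcal W_n$ by adding $j\nu\bar v_{n+d}$, for some integer $0\le j\le\Delta/\nu$. It follows that
\[
\mathfrak m(\mathcal W'_n)\le(1+\Delta/\nu)\,e^{\vartheta\Delta}\,\mathfrak m(\mathcal W'_n\setminus\mathcal W_n).
\]
Thus $\mathfrak m(\mathcal W_n)\le(1-c_0\nu)\,\mathfrak m(\mathcal W'_n)$, where $c_0=e^{-\vartheta\Delta}/(2\Delta)$. Combining this with \eqref{union} over all steps gives
\[
(2\kappa')^{|J|}\le\big(e^{\vartheta\kappa}2^{H_K(\mu)}\big)^N(1-c_0\nu)^{N-O(1)}\,(2C_\psi E)^{|J|}\,4\kappa N\,e^{2\vartheta\kappa N}.
\]
Let $N\to\infty$, then $\lambda\to\infty$, and finally $\varepsilon,\kappa\to0$. We obtain $r\le H_K(\mu)+\log_2(1-c_0\nu)$, which proves the theorem. \qed

\paragraph{Remark}
Section 5 uses only two inputs: a constant, and the same constant with one short dip. The second term in \eqref{upper} therefore bounds the rate of every encoder that handles such inputs, however it behaves on others.

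\begin{thebibliography}{99}

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi and G.~K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.}, 79:22--46, 1999.

\bibitem{CD} A.~R. Calderbank and I.~Daubechies. The pros and cons of democracy. \emph{IEEE Trans. Inform. Theory}, 48:1721--1725, 2002.

\bibitem{CH} R.~Cont and M.~Heidari. Deterministic causal quantization with bounded error: adaptive reconstruction and entropy bounds. arXiv:2610.35933, 2026.

\bibitem{D} I.~Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem{DD} I.~Daubechies and R.~DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.}, 158:679--710, 2003.

\bibitem{DDGV} I.~Daubechies, R.~DeVore, C.~S. G\"unt\"urk and V.~Vaishampayan. A/D conversion with imperfect quantizers. \emph{IEEE Trans. Inform. Theory}, 52:874--885, 2006.

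\bibitem{DGK} P.~Deift, C.~S. G\"unt\"urk and F.~Krahmer. An optimal family of exponentially accurate one-bit Sigma-Delta quantization schemes. \emph{Comm. Pure Appl. Math.}, 64:883--919, 2011.

\bibitem{G} C.~S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.}, 56:1608--1630, 2003.

\bibitem{JKL} R.~Joy, F.~Krahmer and A.~Lupoli. On trajectory-based stability analysis for 1-bit Sigma-Delta quantization and its application to the second-order case. arXiv:2605.17127, 2026.

\bibitem{KW} F.~Krahmer and R.~Ward. Lower bounds for the error decay incurred by coarse quantization schemes. arXiv:1004.3517, 2010.

\bibitem{L} B.~F. Logan. Click modulation. \emph{AT\&T Bell Laboratories Tech. J.}, 63:401--423, 1984.

\bibitem{NE} G.~N. Nair and R.~J. Evans. Stabilizability of stochastic linear systems with finite feedback data rates. \emph{SIAM J. Control Optim.}, 43:413--436, 2004.

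\end{thebibliography}

\end{document}
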